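# A short proof of the Ostrovskii–Rudi theorem on affine-invariant covariance estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ostrovskii and Rudi showed that, under a fourth-moment assumption alone, an iteratively clipped sample covariance has small relative error in every direction with high probability. We give a short proof of their theorem for the same algorithm, under the same hypotheses, and with a slightly better constant. Clipping is monotone in the matrix that defines it, so concentration is needed only at fixed multiples of one nonrandom matrix. The iteration is then controlled by two deterministic inequalities. The only non-elementary result quoted is the Golden–Thompson inequality. The proof also shows that sample splitting is unnecessary, as Ostrovskii and Rudi expected.

## 1. The theorem

Let $X,X_1,\dots,X_n$ be i.i.d. random vectors in $\mathbb R^d$ with $S=\mathbb E XX^\top\neq0$. Assume that, for some $\kappa\ge1$,

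$$
\mathbb E\langle X,u\rangle^4\le\kappa^4\big(\mathbb E\langle X,u\rangle^2\big)^2\qquad\text{for all }u\in\mathbb R^d. \tag{HT}
$$

If $X$ is centered, then $S$ is its covariance, but we do not need centering. We write $\preceq$ for the positive semidefinite order, $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean norm. Given a regularization level $\lambda$, put

$$
B=S+\lambda I,\qquad \mathrm{df}_\lambda=\operatorname{tr}(SB^{-1}),\qquad v=\kappa^4\,\mathrm{df}_\lambda .
$$

For a nonempty set $J\subseteq\{1,\dots,n\}$ and a matrix $A\succ0$, define

$$
F_J(A)=\frac1{|J|}\sum_{i\in J}\frac{X_iX_i^\top}{\max\{1,\;X_i^\top A^{-1}X_i\}} .
$$

This is the sample second-moment matrix after each observation outside the ellipsoid $\{x:x^\top A^{-1}x\le1\}$ has been pulled radially onto its boundary.

**The estimator.** The inputs are $\delta\in(0,1]$, $\theta>0$ and $0<\lambda\le L$. Put

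$$
q=\lceil\log_2(L/\lambda)\rceil+1,\qquad \ell=\log\frac{4qd}{\delta},\qquad \ell_0=\log\frac{4d}{\delta},\qquad \tau=2\theta\sqrt{q\ell/\ell_0}.
$$

Fix nonrandom index sets $J_1,\dots,J_q$ of size at least $m=\lfloor n/(2q)\rfloor$, and a nonrandom index set $J_*$ of size at least $n/2$. Compute

$$
A_0=LI,\qquad A_t=F_{J_t}(\theta A_{t-1})+2^{1-t}LI\quad(1\le t\le q),\qquad \widehat S=F_{J_*}(\tau A_q). \tag{1}
$$

Algorithm 1 of Ostrovskii and Rudi [1] is the case where $J_1,\dots,J_q$ are consecutive disjoint blocks of size $m$ and $J_*$ is the rest of the sample. It takes $O(nd^2+qd^3)$ time and $O(d^2)$ working memory. In their notation, $A_t=\widehat{\mathbf S}^{(t-1)}+\lambda_{t-1}I$ for $t\ge1$, and $\tau=\theta_T$. Their pseudocode has two misprints, which we read as their own proof does: the initial weights carry no extra factor $L$, and the last batch starts at index $mq+1$.

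**Theorem 1.** *Assume (HT), $0<\lambda\le\|S\|\le L$, and*

$$
\theta\ge2\sqrt{\frac{vn}{q\ell}},\qquad n\ge48\,q\theta\ell. \tag{2}
$$

*Then, with probability at least $1-\delta$,*

$$
\big\|B^{-1/2}(\widehat S-S)B^{-1/2}\big\|\le\varepsilon:=\frac{20\,\theta\sqrt{q\ell\ell_0}}{n}.
$$

This contains the main theorem of [1], their Theorem 4.1, which has disjoint batches and the constant $24$ in place of $20$.

If $n\ge96^2vq\ell$, we may take equality in the first condition of (2). This gives

$$
\varepsilon=40\,\kappa^2\sqrt{\mathrm{df}_\lambda\log(4d/\delta)/n},
$$

which is their Corollary 4.1 with $40$ in place of $48$. If also $\lambda\le\lambda_{\min}(S)/5$, then $B\preceq\frac65S$, and we obtain the form stated in their introduction:

$$
(1-\varepsilon')S\preceq\widehat S\preceq(1+\varepsilon')S,\qquad \varepsilon'=48\,\kappa^2\sqrt{d\log(4d/\delta)/n}.
$$

## 2. Previous work and what is new

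Minsker [2] and Wei and Minsker [3] proved operator-norm deviation bounds for clipping in a *fixed* ellipsoid. Relative error requires an ellipsoid shaped like the unknown matrix $B$. Ostrovskii and Rudi overcame this with the iteration (1), which learns the ellipsoid from the data.

Other estimators attain sharper rates under (HT). See Catoni [4] for direction-by-direction relative error, and [5, 6, 7] for the operator norm. Those results neither cover (1) nor provide its running time. The original proof is the only proof of the theorem of [1] that I know.

**The original proof** (Section 4.1 and Appendices A and B of [1]) quotes a deviation theorem and a moment bound from [3]. At each step it then does the following.

1. It conditions on the earlier batches and whitens the new batch by the current random estimate.
2. It bounds the norm and trace of the randomly whitened covariance, using a resolvent identity and a perturbation bound for the degrees of freedom.
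3. It applies the deviation theorem conditionally.
4. It transfers the error from the norm defined by the random estimate to the norm defined by $S+\lambda_tI$, and then to the norm defined by $S+\frac12\lambda_tI$.

The first batch needs a separate argument through the effective rank. The last batch needs a further lemma comparing $\mathrm{df}_{\lambda/2}$ with $\mathrm{df}_\lambda$.

**The new proof** never applies a concentration inequality in a random ellipsoid. It compares each step, sample by sample, with clipping in two nonrandom ellipsoids shaped like $B$. This comparison is the one-line Lemma 1 below. It removes the conditioning, the perturbation bounds, the changes of norm, the degrees-of-freedom lemma and the separate first step. The remaining induction is deterministic and has a single reference matrix. We also prove the fixed-ellipsoid bound, which [1] quotes.

The argument gives two further results.

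* The batches in Theorem 1 may overlap, and may all equal the whole sample. This confirms the expectation in Remark 3.1 of [1].
* The same two lemmas give the same rate for an exactly equivariant estimator, with no dependence on $L$ or on the condition number (Theorem 2).

**Credit for the ingredients.** The map $F_J$ is the fixed-point map of a Huber-type M-estimator of scatter [8, 9], and its order properties are classical. They are used in [10, 11] to study Maronna's estimator under independence or concentration assumptions, and appear in [12] as nonexpansiveness in Thompson's metric. Lemma 2 is a version of the Wei–Minsker bound, proved by the method of Ahlswede and Winter [13] in the Bernstein form used by Gross [14]. What is new is that these two facts alone imply the theorem.

## 3. Proof of Theorem 1

### Monotonicity

**Lemma 1.** *If $A,A'\succ0$, $c\ge1$ and $A\preceq cA'$, then $F_J(A)\preceq cF_J(A')$.*

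*Proof.* Inversion reverses the order, so $\max\{1,x^\top (A')^{-1}x\}\le c\max\{1,x^\top A^{-1}x\}$ for every $x$. Compare the two sums term by term. ∎

The lemma holds for every sample, so $A$ and $A'$ may depend on the data in any way.

### Two fixed ellipsoids

We use the Golden–Thompson inequality [15, §IX.3]: for symmetric matrices $U$ and $V$, $\operatorname{tr}e^{U+V}\le\operatorname{tr}(e^Ue^V)$.

**Lemma 2.** *Assume (HT), $\lambda\ge0$ and $B\succ0$. Let $J$ be a nonrandom index set of size $k\ge1$, and let $a,\eta>0$ satisfy $a\eta\ge10v$. With probability at least $1-2d\,e^{-k\eta/(5a)}$,*

$$
F_J(aB/4)\succeq S-\eta B\qquad\text{and}\qquad F_J(4aB)\preceq S+\eta B. \tag{3}
$$

*Proof.* Put $Z=B^{-1/2}X$, so that $\mathbb EZZ^\top\preceq I$ and $\mathbb E|Z|^2=\mathrm{df}_\lambda$. For a unit vector $u$, Cauchy–Schwarz and (HT) give

$$
\mathbb E\big[|Z|^2\langle Z,u\rangle^2\big]=\sum_{j=1}^d\mathbb E\big[Z_j^2\langle Z,u\rangle^2\big]\le\kappa^4\sum_{j=1}^d\mathbb EZ_j^2\;\mathbb E\langle Z,u\rangle^2\le v .
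$$

Thus $\mathbb E[|Z|^2ZZ^\top]\preceq vI$.

Fix $h>0$. The matrix $B^{-1/2}F_J(hB)B^{-1/2}$ is the average of $k$ independent copies $Y_1,\dots,Y_k$ of $Y=ZZ^\top/\max\{1,|Z|^2/h\}$. We have

$$
0\preceq Y\preceq hI,\qquad Y^2\preceq|Z|^2ZZ^\top,\qquad 0\preceq ZZ^\top-Y\preceq h^{-1}|Z|^2ZZ^\top,
$$

where the last bound uses $1-1/\max\{1,x\}\le x$ for $x\ge0$. Hence $\mathbb EY^2\preceq vI$, and the bias satisfies $\|\mathbb EY-\mathbb EZZ^\top\|\le v/h$.

Fix a sign $\sigma=\pm1$. Put $D_i=\sigma(Y_i-\mathbb EY)/h$ and $W_j=D_1+\dots+D_j$, with $W_0=0$. Then $\mathbb ED_i=0$, $\|D_i\|\le1$ and $\mathbb ED_i^2\preceq(v/h^2)I$. Since $e^x\le1+x+x^2$ on $[-1,1]$, it follows that $\mathbb Ee^{D_i}\preceq e^{v/h^2}I$. By Golden–Thompson and independence,

$$
\mathbb E\operatorname{tr}e^{W_j}\le\operatorname{tr}\big(\mathbb Ee^{W_{j-1}}\,\mathbb Ee^{D_j}\big)\le e^{v/h^2}\,\mathbb E\operatorname{tr}e^{W_{j-1}} .
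$$

Therefore $\mathbb E\operatorname{tr}e^{W_k}\le d\,e^{kv/h^2}$.

If the inequality $\sigma(F_J(hB)-S)\preceq\eta B$ fails, the bias bound shows that $W_k$ has an eigenvalue larger than $k(\eta-v/h)/h$. By Markov's inequality applied to $\operatorname{tr}e^{W_k}$, this has probability at most

$$
d\exp\Big(-\frac{k\eta}{h}+\frac{2kv}{h^2}\Big)\le d\exp\Big(-\frac{k\eta}{h}\Big(1-\frac{a}{5h}\Big)\Big).
$$

For $(h,\sigma)=(a/4,-1)$ the last exponent is $-\frac45k\eta/a$. For $(h,\sigma)=(4a,+1)$ it is $-\frac{19}{80}k\eta/a$. Both are at most $-k\eta/(5a)$. ∎

### The theorem

**Step 1: the good event.** By (2), $\theta^2\ge4vn/(q\ell)\ge192v\theta$, so $\theta\ge192v$. Also $v\ge\frac12$, because $\lambda\le\|S\|$, and $\ell>1$. Hence $m\ge24\theta\ell-1\ge20\theta\ell$.

Apply Lemma 2 as follows.

* For each $J_t$, take $(a,\eta)=(\theta,\frac14)$. Then $a\eta\ge48v$, and the failure probability is at most $2de^{-\ell}=\delta/(2q)$.
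* For $J_*$, take $(a,\eta)=(\tau,\varepsilon)$, noting that $\varepsilon=10\tau\ell_0/n$. Then $a\eta=40\theta^2q\ell/n\ge160v$, and the failure probability is at most $2de^{-\ell_0}=\delta/2$.

By the union bound, all these instances of (3) hold with probability at least $1-\delta$. Fix a sample for which they hold. The rest of the proof is deterministic.

**Step 2: the iteration.** Put $c_t=2^{1-t}L/\lambda$, so that $A_t=F_{J_t}(\theta A_{t-1})+c_t\lambda I$. The numbers $c_t$ halve at each step and end at $c_q\in(\frac12,1]$. We claim that

$$
\tfrac14B\preceq A_t\preceq4c_tB\qquad(0\le t\le q). \tag{4}
$$

For $t=0$ this follows from $\lambda I\preceq B\preceq2LI$. Let $1\le t\le q$ and suppose that (4) holds for $t-1$. Since $c_{t-1}=2c_t\ge1$, Lemma 1 and (3) give

$$
\begin{aligned}
A_t&\succeq F_{J_t}(\theta B/4)+\tfrac12\lambda I\succeq S-\tfrac14B+\tfrac12\lambda I\succeq\tfrac14B,\\[2pt]
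A_t&\preceq2c_t\,F_{J_t}(4\theta B)+c_t\lambda I\preceq2c_t\cdot\tfrac54B+c_tB\preceq4c_tB.
\end{aligned}
$$

This proves (4). In particular $\frac14B\preceq A_q\preceq4B$. Using Lemma 1 and (3) once more,

$$
S-\varepsilon B\preceq F_{J_*}(\tau B/4)\preceq\widehat S\preceq F_{J_*}(4\tau B)\preceq S+\varepsilon B .
$$

This is the assertion of Theorem 1. ∎

## 4. A by-product: removing the condition number

This section is not needed for Theorem 1. It shows that the batches, the halving schedule and the input $L$ can all be dropped. We now allow $\lambda=0$, provided $B\succ0$, and treat $\tau$ as a free parameter. Define

$$
G(A)=F_{\{1,\dots,n\}}(\tau A)+\lambda I,\qquad M_0=\frac1n\sum_{i=1}^nX_iX_i^\top+\lambda I,\qquad M_{t+1}=G(M_t).
$$

All clipping weights are positive, so every $M_t$ is positive definite when $M_0$ is. If $M_0$ is singular, set $M_t=M_0$ for all $t$. A solution of $A=G(A)$ is a Huber-type M-estimator of scatter, regularized when $\lambda>0$.

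**Theorem 2.** *Assume (HT), $\tau\ge\sqrt{2vn/\ell_0}$ and $\eta:=5\tau\ell_0/n\le\frac14$. With probability at least $1-\delta$, the equation $A=G(A)$ has a positive definite solution, and*

$$
(1-\eta)B\preceq A\preceq(1+\eta)B \tag{5}
$$

*holds for every such solution and for every $A=M_t$ with $t\ge1+\log_3(d/\delta)$.*

*Proof.* We have $\tau\eta\ge10v$. By Lemma 2, with probability at least $1-\delta/2$,

$$
G(B/4)\succeq(1-\eta)B\qquad\text{and}\qquad G(4B)\preceq(1+\eta)B .
$$

Since $\mathbb E\operatorname{tr}(B^{-1}M_0)=d$, Markov's inequality gives $M_0\preceq(2d/\delta)B$ with probability at least $1-\delta/2$. Work on the intersection of these two events.

For $A\succ0$, let $r(A)$ be the least $r\ge1$ such that $B/(4r)\preceq A\preceq4rB$. Lemma 1 also holds for $G$, so

$$
\frac{1-\eta}{r(A)}\,B\preceq G(A)\preceq r(A)(1+\eta)B. \tag{6}
$$

As $\eta\le\frac14$, this implies

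$$
r(G(A))\le\max\{1,\;r(A)/3\}.
$$

A fixed point must therefore have $r(A)=1$, and then (6) gives (5).

The weights are at most $1$, so $M_0\succeq G(B/4)\succeq\frac34B$. Hence $r(M_0)\le d/\delta$, and $r(M_{t-1})=1$ once $t-1\ge\log_3(d/\delta)$. Then (6) gives (5) for $M_t$.

Finally, $M_1\preceq M_0$, so the sequence $(M_t)$ decreases by monotonicity. It is bounded below by $(1-\eta)B$, so it converges to a positive definite matrix. By continuity, the limit is a fixed point of $G$. ∎

With $\tau=\sqrt{2vn/\ell_0}$, Theorem 2 gives

$$
\eta=5\sqrt2\,\kappa^2\sqrt{\frac{\mathrm{df}_\lambda\log(4d/\delta)}{n}}\qquad\text{whenever}\qquad n\ge800\,\kappa^4\,\mathrm{df}_\lambda\log(4d/\delta).
$$

The factor $q$ no longer appears in the sample size. For $\lambda=0$ the estimator is exactly equivariant: replacing each $X_i$ by $TX_i$, with $T$ invertible, replaces $M_t$ by $TM_tT^\top$. The price is $O(\log(4d/\delta))$ passes over the data, each costing $O(nd^2+d^3)$. The disjoint-batch case of Theorem 1 keeps the single pass and the running time of [1].

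## References

1. D. M. Ostrovskii and A. Rudi. Affine invariant covariance estimation for heavy-tailed distributions. *COLT 2019*, PMLR 99, 2531–2550. Numbering follows arXiv:1902.03086.
2. S. Minsker. Sub-Gaussian estimators of the mean of a random matrix with heavy-tailed entries. *Ann. Statist.* 46 (2018).
3. X. Wei and S. Minsker. Estimation of the covariance structure of heavy-tailed distributions. *Advances in Neural Information Processing Systems* 30 (2017), 2859–2868.
4. O. Catoni. PAC-Bayesian bounds for the Gram matrix and least squares regression with a random design. arXiv:1603.05229.
5. S. Mendelson and N. Zhivotovskiy. Robust covariance estimation under $L_4$–$L_2$ norm equivalence. *Ann. Statist.* 48 (2020), 1648–1664.
6. P. Abdalla and N. Zhivotovskiy. Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails. *J. Eur. Math. Soc.* 28 (2026), 1809–1847.
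7. R. I. Oliveira and Z. F. Rico. Improved covariance estimation: optimal robustness and sub-Gaussian guarantees under heavy tails. arXiv:2209.13485.
8. R. A. Maronna. Robust M-estimators of multivariate location and scatter. *Ann. Statist.* 4 (1976), 51–67.
9. P. J. Huber. *Robust Statistics*. Wiley, 1981.
10. R. Couillet, F. Pascal and J. W. Silverstein. Robust estimates of covariance matrices in the large dimensional regime. *IEEE Trans. Inform. Theory* 60 (2014).
11. E. Romanov, G. Kur and B. Nadler. Tyler's and Maronna's M-estimators: non-asymptotic concentration results. arXiv:2206.10167.
12. S. Sra and R. Hosseini. Conic geometric optimisation on the manifold of positive definite matrices. arXiv:1312.1039.
13. R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. *IEEE Trans. Inform. Theory* 48 (2002).
14. D. Gross. Recovering low-rank matrices from few coefficients in any basis. *IEEE Trans. Inform. Theory* 57 (2011).
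15. R. Bhatia. *Matrix Analysis*. Springer, 1997.
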